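\documentclass[prd,nofootinbib]{revtex4-2}
\usepackage{amssymb,amsmath,hyperref}
\newcommand{\cN}{\mathcal N}

\begin{document}
\title{1D Supergravity FLRW Models of Starobinsky and $f(R)$ Gravity\\ with Any Number of Supersymmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine for which numbers $\cN$ of local worldline supersymmetries the FLRW model of Starobinsky has an extension with no additional bosons, no ghosts, and supercharges linear in the momenta. For the flat and open universes such an extension exists for every $\cN$. For the closed universe it exists if and only if $\cN$ is even. The same holds for every $f(R)$ with $f(0)=0$, $f'>0$ and $f''>0$, and we give the classical actions to all orders in the fermions. For the same class of theories we also construct two models with the least possible number of fermions. One is a flat $\cN=2$ model, whose action is a function of the curvature superfield and whose Minkowski vacuum is supersymmetric. The other is a flat or closed $\cN=4$ model, whose constraint algebra also closes after quantization.
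\end{abstract}
\maketitle

\section{Introduction}
In the model of Starobinsky \cite{starobinsky}, $f(R)=R+\frac{\alpha}{6}R^2$, inflation is driven by the metric alone. As in any $f(R)$ theory, the higher derivatives amount to a single scalar, the scalaron, and the usual stability conditions are $f'>0$ and $f''>0$ \cite{defelice}. Supersymmetry tends to enlarge this field content. For instance, the embedding into old minimal 4D supergravity requires two chiral multiplets \cite{cecotti}, and the additional scalars have to be stabilized.

For homogeneous cosmologies one can instead supersymmetrize the time reparametrizations of the reduced action \cite{graham,obregon,bogers}. Mart\'inez-P\'erez, Ram\'irez and V\'azquez-B\'aez \cite{source} did so for the flat model of Starobinsky. With $\cN=1$ real supercharge they obtained exactly $R+\frac{\alpha}{6}R^2$, and with $\cN=2$ they obtained it together with a second massive scalar. They also examined $\cN=2$ actions given by a function $F(\mathcal R)$ of the curvature superfield, which have no second scalar, but set them aside because their examples seemed to have ghosts or not to inflate. The first two authors later rewrote these models with supercharges linear in the momenta, included positive spatial curvature for $\cN=2$, and quantized them \cite{sequel}. To our knowledge, the exact Starobinsky model has been obtained in this setting only for $\cN=1$.

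Local $\cN=4$ worldline supersymmetry has been constructed for FLRW and Bianchi models of Einstein gravity \cite{pashnev,bianchi}, on the basis of $\cN=4$ mechanics with a Hessian metric \cite{donets}. Rigid supersymmetry with large or arbitrary $\cN$ is known for quantum mechanics on a line \cite{akulov}, and for superparticles and systems of goldstinos \cite{bellucci,cribiori}. The cosmological problem has two further difficulties. The kinetic metric is indefinite, so the fermions of negative norm must all be pure gauge. Moreover, the potential vanishes at the Minkowski vacuum of the flat model and changes sign in the closed one.

In this work we solve the existence problem for all $\cN$ and all spatial curvatures $k=0,\pm1$. We call $f$ \emph{admissible} if it is smooth on an open interval containing $R=0$ and satisfies there
\begin{equation}\label{admissible}
f(0)=0,\qquad f'(0)=1,\qquad f'>0,\qquad f''>0 .
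\end{equation}
The Starobinsky function with $\alpha>0$ is admissible on $R>-3/\alpha$. With the terms defined in Section~\ref{ext}, the main result is the following.
\begin{quote}
\emph{For every admissible $f$, the FLRW model has a ghost-free $\cN$-extension, with bosonic sector exactly $f(R)$, if and only if $k\le0$ or $\cN$ is even. Whenever one exists, $3\cN$ real fermions suffice.}
\end{quote}

In Section~\ref{s2} we write the $f(R)$ model as a particle in a flat minisuperspace and define the extensions. In Section~\ref{n2} we show that every admissible $f$ is the bosonic sector of a flat $\cN=2$ action $F(\mathcal R)$, so the second scalar of \cite{source,sequel} can be avoided. In Section~\ref{n4} we give an $\cN=4$ model for $k=0,1$, directly in operator form. These two models have $2\cN$ fermions, which is the minimum. Section~\ref{nall} contains the construction for arbitrary $\cN$. In Section~\ref{cf} we prove the obstruction for $k=1$ and odd $\cN$, and check that the Minkowski vacuum preserves at most two supersymmetries. Section~\ref{concl} contains the conclusions, and two computations are given in the appendices.

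\section{FLRW Model of $f(R)$ Gravity}\label{s2}
For the FLRW metric with lapse $N$ and scale factor $a$, the scalar curvature and the Lagrangian are, in units with $3/\kappa^2=1$,
\begin{equation}\label{fR}
R=6\left(\frac{\ddot a}{N^2a}-\frac{\dot N\dot a}{N^3a}+\frac{\dot a^2}{N^2a^2}+\frac{k}{a^2}\right),\qquad L=\frac16Na^3f(R).
\end{equation}

\subsection{Scalar-Tensor Formulation}
By (\ref{admissible}), $\phi=f'(R)$ is a coordinate that ranges over an open interval $\mathcal I\subset(0,\infty)$ containing $1$. The Legendre transform $V(\phi)=\frac16(R\phi-f)$ satisfies
\begin{equation}\label{Vprop}
V(1)=0,\qquad V'=\frac R6,\qquad V''=\frac1{6f''}>0 .
\end{equation}
Hence $V$ is $(\phi-1)^2$ times a smooth positive function. For Starobinsky, $V=(\phi-1)^2/4\alpha$. The Lagrangian (\ref{fR}) is equivalent to
\begin{equation}\label{BF}
L=Na^3\left(\frac16\phi R-V\right)\simeq-\frac{a\dot a}{N}\frac{d(a\phi)}{dt}-N\left(a^3V-ka\phi\right),
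\end{equation}
where a total derivative has been dropped in the second form. We introduce
\begin{equation}
\rho=a^2\phi,\qquad \sigma=\ln\phi,\qquad (q^0,q^1)=\rho\,(\cosh\sigma,\sinh\sigma),\qquad n=2a\phi N .
\end{equation}
Since $q^0-q^1=a^2$ and $q^0+q^1=a^2\phi^2$, Eq.~(\ref{BF}) becomes
\begin{equation}\label{particle}
L=\frac{\dot q^2}{2n}-\frac n2\,U,\qquad U=\rho\,v(\sigma)-k,\qquad v(\sigma)=\frac{V}{\phi^2}=\sigma^2\nu(\sigma),
\end{equation}
with $\nu$ smooth and positive. Indices $\mu=0,1$ are contracted with $\eta_{\mu\nu}=\mathrm{diag}(-1,1)$, so that $dq^2=-d\rho^2+\rho^2d\sigma^2$. The Hamiltonian constraint is $p^2+U\approx0$. By minisuperspace we mean the whole region $a>0$, $\phi\in\mathcal I$.

\subsection{Supersymmetric Extensions}\label{ext}
We add real Grassmann variables $\theta^A$ with $\{\theta^A,\theta^B\}=-ih^{AB}$, where $h$ is constant, symmetric and invertible. All odd derivatives act from the left. For an odd function $Q$, the graded Poisson bracket is
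\begin{equation}\label{bracket}
i\{Q,Y\}=i\left(\frac{\partial Q}{\partial q^\mu}\frac{\partial Y}{\partial p_\mu}-\frac{\partial Q}{\partial p_\mu}\frac{\partial Y}{\partial q^\mu}\right)+h^{AB}\partial_AQ\,\partial_BY .
\end{equation}
An \emph{$\cN$-extension} is a set of $\cN$ real odd functions $Q_I(q,p,\theta)$, smooth over the whole minisuperspace and of first degree in $p$, such that
\begin{equation}\label{algebra}
i\{Q_I,Q_J\}=2\delta_{IJ}H,\qquad 2H\big|_{\theta=0}=\Omega(q)\,(p^2+U),\qquad \Omega>0 .
\end{equation}
The factor $\Omega$ allows for a redefinition of the lapse. The Jacobi identity gives $\{Q_I,H\}=0$. Therefore the Lagrangian
\begin{equation}\label{action}
L=p_\mu\dot q^\mu+\frac i2h_{AB}\theta^A\dot\theta^B-nH-i\Psi_IQ_I ,
\end{equation}
with gravitinos $\Psi_I$, changes by a total derivative under the local transformations
\begin{equation}
\delta Y=\{Y,i\zeta_IQ_I\},\qquad \delta\Psi_I=\dot\zeta_I,\qquad \delta n=-2i\zeta_I\Psi_I ,
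\end{equation}
where $Y$ stands for $q$, $p$ or $\theta$. Its bosonic sector is (\ref{particle}). Thus every FLRW solution of the $f(R)$ theory, in particular the inflationary one, is an exact solution with vanishing fermions.

Linearity in $p$ is what makes the supercharges Dirac-like square roots of the Wheeler--DeWitt constraint, as in \cite{bogers,sequel}. Without it the problem would be empty, since $Q_I=\theta_I+\theta'_IH$ with $i\{\theta_I,\theta'_J\}=\delta_{IJ}$ extends any $H$.

To define ghosts, write the part of $Q_I$ linear in $\theta$ as $(e_I^\mu p_\mu+b_I)_A\theta^A$, and let $\langle\,,\rangle$ denote contraction with $h^{AB}$. At $\theta=0$, Eq.~(\ref{algebra}) reads
\begin{equation}\label{body}
\langle e_I^\mu p_\mu+b_I,\;e_J^\nu p_\nu+b_J\rangle=\Omega\,(p^2+U)\,\delta_{IJ}.
\end{equation}
The terms quadratic in $p$, evaluated for a timelike and for a spacelike $p$, show that $h$ has at least $\cN$ negative and $\cN$ positive eigenvalues. There are therefore at least $2\cN$ fermions. On the constraint surface the vectors in (\ref{body}) span a null subspace, and the physical fermions form its orthogonal complement modulo the subspace itself. This removes at most $\cN$ negative directions, and exactly $\cN$ where the vectors are independent. Accordingly, we call an extension \emph{ghost-free} if $h$ has exactly $\cN$ negative eigenvalues.

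\section{$\cN=2$ Locally Supersymmetric Action}\label{n2}
In this section $k=0$, and we use the superspace of \cite{source}, with coordinates $(t,\Theta,\bar\Theta)$, density $\mathcal E$ and scale factor superfield $\mathcal A$. The curvature superfield defined there can be written as
\begin{equation}\label{superR}
\mathcal R=\tfrac14\mathcal A^{-2}[\nabla_{\bar\theta},\nabla_\theta]\mathcal A^2 .
\end{equation}
For vanishing fermions, $\mathcal A=a(1-\Theta\bar\Theta s)$ and $\mathcal R=s+\Theta\bar\Theta(\frac16R+2s^2)$. The bosonic part of the locally supersymmetric Lagrangian $L_F=\int d\Theta d\bar\Theta\,\mathcal E\mathcal A^3F(\mathcal R)$ is then \cite{source}
\begin{equation}\label{LF}
L_F^{\rm bos}=Na^3\left[\tfrac16F'(s)R+2s^2F'(s)-3sF(s)\right].
\end{equation}
A Lagrangian of this form also arises in 4D $F(\mathcal R)$ supergravity when the auxiliary field is taken real. There a cubic $F$ was used to approximate $R+R^2$ at large curvature \cite{ketov}.

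Equation~(\ref{LF}) coincides with (\ref{BF}) if $s\mapsto\phi=F'(s)$ is a diffeomorphism onto $\mathcal I$ and $3sF-2s^2F'=V(\phi)$. In terms of the Legendre transform $w(\phi)=s\phi-F(s)$, for which $s=w'(\phi)$, we need a solution of
\begin{equation}\label{weq}
\phi\,w'^2-3ww'=V
\end{equation}
with $w''\neq0$ on all of $\mathcal I$. The substitution $w=\phi^{3/2}\omega(\sigma)$ turns (\ref{weq}) into
\begin{equation}\label{HJ}
\omega'^2-\tfrac94\,\omega^2=v(\sigma).
\end{equation}
This is the familiar Hamilton--Jacobi equation for a superpotential \cite{graham,skenderis}, and the superpotential of the $F(\mathcal R)$ models was identified in \cite{sequel}. What has to be shown is that there is a smooth global solution whose Legendre transform is regular.

Let $\omega$ be defined by
\begin{equation}\label{branch}
\omega'=\mathrm{sgn}(\sigma)\sqrt{v+\tfrac94\omega^2},\qquad\omega(0)=0 .
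\end{equation}
On each side of $\sigma=0$ the right-hand side is continuous and uniformly Lipschitz in $\omega$. Hence the solution is unique and exists on the whole interval. It is $C^1$, with $\omega'(0)=0$, so $y=\omega/\sigma$ is continuous. With $\beta=(\nu+\frac94y^2)^{1/2}>0$ we have
\begin{equation}
\omega'=\sigma\beta,\qquad y'=\beta(\sigma)-\int_0^1\tau\,\beta(\tau\sigma)\,d\tau .
\end{equation}
If $y$ is $C^m$, so is $\beta$, and then $y$ is $C^{m+1}$. Thus $\omega$ is smooth, and $w''(1)=\omega''(0)=\sqrt{\nu(0)}>0$.

Next, we differentiate (\ref{weq}) and use $2\phi w'-3w=2\phi^{3/2}\omega'$ to obtain
\begin{equation}\label{convex}
2\phi^{3/2}\omega'\,w''=V'+2w'^2\equiv C(\phi).
\end{equation}
For $\phi>1$ both $\omega'$ and $V'$ are positive, so $w''>0$. Suppose that $w''$ has a zero below $1$, and let $\phi_0$ be the largest one. On $(\phi_0,1)$ we have $\omega'<0$ and $w''>0$, so $C<0$ there, while $C(\phi_0)=0$. This is incompatible with $C'(\phi_0)=V''(\phi_0)>0$. Therefore $w''>0$ on $\mathcal I$.

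We conclude that \emph{for every admissible $f$, the relations $s=w'(\phi)$, $F=s\phi-w(\phi)$ define a smooth convex function $F$ for which the bosonic sector of $L_F$ is exactly $f(R)$, over the whole range of $R$.} For the model of Starobinsky, $F$ solves $(F'-1)^2=4\alpha(3sF-2s^2F')$, and its expansion begins with
\begin{equation}
F(\mathcal R)=\mathcal R+\sqrt\alpha\,\mathcal R^2-\frac\alpha3\mathcal R^3+\frac{3\alpha^{3/2}}{16}\mathcal R^4+\cdots .
\end{equation}
This function is not a polynomial. Indeed, comparison of degrees shows that a nonlinear polynomial solution would have to be cubic.

\subsection*{Scalar-Tensor Formulation}
By Legendre duality, $\mathcal A^3F(\mathcal R)$ can be replaced by $\mathcal A^3(\Phi\mathcal R-w(\Phi))$, with an independent real superfield $\Phi$. Using (\ref{superR}), this is
\begin{equation}
\tfrac12\,\mathcal Y\,[\nabla_{\bar\theta},\nabla_\theta]\mathcal X-\mathcal A^3w(\Phi),\qquad \mathcal X=\tfrac12\mathcal A^2,\quad\mathcal Y=\mathcal A\Phi .
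\end{equation}
It is Witten's model \cite{witten} for two superfields, with a constant Lorentzian metric and superpotential $\mathcal W=a^3w(\phi)=\rho^{3/2}\omega(\sigma)$. The same superpotential can be used in the coordinates $q^\mu$. With fermions $\psi_1^\mu,\psi_2^\mu$, each with metric $\eta$, the constraints are
\begin{equation}\label{Q2}
Q_1=p\cdot\psi_1+\psi_2\cdot\partial\mathcal W,\qquad Q_2=p\cdot\psi_2-\psi_1\cdot\partial\mathcal W,\qquad
2H=p^2+(\partial\mathcal W)^2-2i\psi_1^\mu\psi_2^\nu\partial_\mu\partial_\nu\mathcal W .
\end{equation}
Here $(\partial\mathcal W)^2=\rho(\omega'^2-\frac94\omega^2)=U$. The fermionic metric has signature $(2,2)$, so the model is ghost-free. Since $\partial\mathcal W=0$ at $\sigma=0$, the Minkowski vacuum preserves both supersymmetries.

\section{$\cN=4$ Locally Supersymmetric Action}\label{n4}
Now let $k=0$ or $1$. In $\cN=4$ mechanics with four fermions per boson, the metric is the Hessian of a prepotential \cite{donets}. We show that a suitable choice of lapse and coordinates brings every admissible model into this form.

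We use a different solution of (\ref{HJ}), namely
\begin{equation}
\omega'=\sqrt{v+\tfrac94\omega^2},\qquad \omega(0)=1 .
\end{equation}
It is global for the same reason as before. The radicand vanishes only at $\sigma=\omega=0$, which is not on this solution, so $\omega$ is smooth and $\omega'>0$. We can therefore define global coordinates $X^i$ and a positive function $E$ by
\begin{equation}
X^1=\rho^{3/2}\omega(\sigma),\qquad X^2=\rho,\qquad E(\sigma)=\exp\left(\frac34\int_0^\sigma\frac{\omega}{\omega'}\,d\sigma'\right).
\end{equation}
Let $B$ be a function of $u=\omega(\sigma)$ such that
\begin{equation}
B_{uu}=\frac{E}{\omega'^2},\qquad uB_u-B=\frac43E .
\end{equation}
These conditions are compatible, because the $u$-derivative of the second is $u$ times the first. The prepotential $P=\rho^{3/2}B(X^1/\rho^{3/2})$ has the Hessian $g_{ij}=\partial_i\partial_jP$ given by
\begin{equation}
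g_{ij}dX^idX^j=\rho^{3/2}B_{uu}\,du^2+\frac34\rho^{-1/2}(B-uB_u)\,d\rho^2=\frac{1}{\Omega}\left(-d\rho^2+\rho^2d\sigma^2\right),\qquad \Omega=\frac{\sqrt\rho}{E}.
\end{equation}
In the flat metric $(\partial X^1)^2=\rho v$ and $(\partial X^2)^2=-1$. Consequently,
\begin{equation}\label{pot4}
g^{11}+k\,g^{22}=\Omega\,U .
\end{equation}

We give the supercharges as operators, with $\hbar=1$. Wave functions depend on $X^i$ and on four odd variables $\xi^i_r$, $r=1,2$. We write $\iota_i^r=\partial/\partial\xi^i_r$ and $d_r=\xi_r^i\partial_i$. Formal adjoints are taken with the measure $|\det g|\,d^2X$ and the indefinite Hermitian form that $g$ induces on the exterior algebra, so that $(\xi^i_r)^\dagger=g^{ij}\iota_j^r$. We define
\begin{equation}\label{S4}
S_1=-id_1-i\xi_1^1+\sqrt k\,\xi_2^2,\qquad S_2=-id_2+i\xi_2^1-\sqrt k\,\xi_1^2 .
\end{equation}
These operators are linear in $\xi$ with commuting coefficients, so $[S_r,S_{r'}]_+=0$. For $\Lambda=g^{ij}\iota^2_j\iota^1_i$ one has
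\begin{equation}\label{kahler}
[\Lambda,\xi_1^i]=(\xi_2^i)^\dagger,\qquad[\Lambda,\xi_2^i]=-(\xi_1^i)^\dagger,\qquad[\Lambda,d_1]=-d_2^\dagger,\qquad[\Lambda,d_2]=d_1^\dagger .
\end{equation}
The first two relations are immediate. The last two are the K\"ahler identities \cite{griffiths} for a Hessian metric, and are verified in Appendix~\ref{app1}. It follows that $S_2^\dagger=[\Lambda,S_1]$ and $S_1^\dagger=-[\Lambda,S_2]$. Hence
\begin{equation}
[S_1,S_2^\dagger]_+=[\Lambda,S_1^2]=0,\qquad [S_2,S_2^\dagger]_+-[S_1,S_1^\dagger]_+=\big[\Lambda,[S_1,S_2]_+\big]=0 .
\end{equation}
Thus $[S_r,S_{r'}^\dagger]_+=2\delta_{rr'}\hat H$, and $[S_r,\hat H]=0$ because $S_r^2=0$.

For the classical limit we restore $\hbar$ by $\partial_i\to\hbar\partial_i$ and $\xi\to\sqrt\hbar\,\xi$, and refer the fermions to an orthonormal frame. The connection terms are then cubic in the fermions. The leading symbols of $(S_r+S_r^\dagger)/\sqrt2$ and $i(S_r-S_r^\dagger)/\sqrt2$ are four real supercharges, of first degree in the momenta, which obey the algebra (\ref{algebra}). By (\ref{S4}) and (\ref{pot4}),
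\begin{equation}
2H\big|_{\theta=0}=g^{ij}(p_i-i\delta_i^1)(p_j+i\delta_j^1)+kg^{22}=\Omega\,(p^2+U).
\end{equation}
The eight real fermions have signature $(4,4)$, since $g$ is Lorentzian. Therefore, \emph{for $k=0,1$ every admissible $f$ has a ghost-free $\cN=4$ extension with eight fermions, and its operator algebra has no anomaly.} The locally supersymmetric action is (\ref{action}).

\section{Locally Supersymmetric Action for Arbitrary $\cN$}\label{nall}
For general $\cN$ we use $3\cN$ fermions $\psi_I^\mu$ and $\chi_I$, with
\begin{equation}
i\{\psi_I^\mu,\psi_J^\nu\}=\eta^{\mu\nu}\delta_{IJ},\qquad i\{\chi_I,\chi_J\}=\delta_{IJ}.
\end{equation}
This metric has exactly $\cN$ negative eigenvalues, so any extension built on it is ghost-free. Let $\varepsilon_{IJ}$ be a constant real antisymmetric matrix and $c_\mu$ a constant vector. We look for supercharges of the form
\begin{equation}\label{ansatz}
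Q_I=p\cdot\psi_I+\varepsilon_{IK}\,c\cdot\psi_K+\chi_IG_I\qquad(\text{no sum on }I),
\end{equation}
with even functions $G_I(q,\psi,\chi)$. Substitution in (\ref{bracket}) gives, with no sum on $I$ or $J$,
\begin{equation}\label{master}
i\{Q_I,Q_J\}=\delta_{IJ}(p^2+G_I^2)+c^2(\varepsilon\varepsilon^T)_{IJ}-\chi_JD_IG_J-\chi_ID_JG_I-\chi_I\chi_J\,h^{AB}\partial_AG_I\,\partial_BG_J ,
\end{equation}
where the $D_I$ are the odd derivations
\begin{equation}\label{DI}
D_I=-i\psi_I^\mu\frac{\partial}{\partial q^\mu}+\left(p^\mu\delta_{IK}+c^\mu\varepsilon_{IK}\right)\frac{\partial}{\partial\psi_K^\mu}+G_I\frac{\partial}{\partial\chi_I}.
\end{equation}
The terms in $p\cdot c$ have cancelled because $\varepsilon$ is antisymmetric. The last term of (\ref{master}) vanishes when $G_I=G_J$, because $h$ is symmetric and the derivatives $\partial_AG_I$ are odd.

We take $c$ timelike, with $c^2=-2$. Since $U\geq-1$, we then have
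\begin{equation}\label{positive}
U-c^2\geq1
\end{equation}
for all three values of $k$. This is what will keep the supercharges real and smooth where $U$ vanishes or is negative, without any new fermion of negative norm.

\subsection{Even $\cN$}
Choose $\varepsilon$ with $\varepsilon\varepsilon^T=1$. For an even parameter $m$, define the shifted point
\begin{equation}\label{Z}
Z^\mu(m)=q^\mu+\frac im\,\chi_K\psi_K^\mu+\frac{i\,c^\mu}{2m^2}\,\varepsilon_{KL}\chi_K\chi_L .
\end{equation}
The form of (\ref{Z}) is suggested by nonlinear realizations \cite{volkov,ivanov}. It is the free multiplet of $q^\mu$, with the odd superspace coordinates replaced by goldstinos $\chi_K/m$. We take all the $G_I$ equal to the solution $G$ of
\begin{equation}\label{G}
\Delta(G)=0,\qquad \Delta(m)\equiv m^2+c^2-U\big(Z(m)\big),
\end{equation}
that reduces to $\sqrt{U(q)-c^2}$ for vanishing fermions. Functions of $Z$ are defined by their finite Taylor expansion about $q$. The iteration $G\to[U(Z(G))-c^2]^{1/2}$ fixes two more orders in the fermions at each step, and so it terminates. By (\ref{positive}), the result is a unique real polynomial in the fermions, with coefficients smooth on the whole minisuperspace. It does not depend on $p$. Both $G$ and $\Delta'\equiv\partial_m\Delta|_{m=G}$ are invertible, since $\Delta'=2G$ for vanishing fermions. We write $z=Z(G)$.

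We now apply (\ref{DI}) to (\ref{Z}), holding $m$ fixed:
\begin{equation}
D_IZ^\mu=-i\psi_I^\mu-\frac im\left(p^\mu\chi_I+c^\mu\varepsilon_{IK}\chi_K\right)+\frac{iG}{m}\psi_I^\mu+\frac{iG}{m^2}c^\mu\varepsilon_{IK}\chi_K .
\end{equation}
At $m=G$ the terms in $\psi_I$ cancel, and so do those in $c$. Applying $D_I$ to (\ref{G}), we therefore find
\begin{equation}\label{key}
D_IZ^\mu\big|_{m=G}=-\frac{ip^\mu}{G}\,\chi_I,\qquad D_IG=-\frac{i\,p\cdot\partial U(z)}{G\Delta'}\,\chi_I .
\end{equation}
Thus $D_IG$ is $\chi_I$ times an even function that does not depend on $I$, and $\chi_JD_IG+\chi_ID_JG=0$. Equation~(\ref{master}) reduces to
\begin{equation}\label{Heven}
i\{Q_I,Q_J\}=2\delta_{IJ}H,\qquad 2H=p^2+c^2+G^2=p^2+U(z).
\end{equation}
Since $z=q$ for vanishing fermions, this is an $\cN$-extension with $\Omega=1$. Eliminating $p$ from (\ref{action}), we obtain the complete Lagrangian
\begin{equation}\label{Lall}
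L=\frac{\left(\dot q-i\Psi_I\psi_I\right)^2}{2n}+\frac i2\left(\psi_I\cdot\dot\psi_I+\chi_I\dot\chi_I\right)-\frac n2\,U(z)-i\Psi_I\left(\varepsilon_{IK}\,c\cdot\psi_K+\chi_IG\right).
\end{equation}
For the model of Starobinsky one inserts $U=\rho\,(1-e^{-\sigma})^2/4\alpha-k$.

\subsection{Odd $\cN$}
For $k\leq0$ the potential has a smooth square root, $U=W^2$, given by
\begin{equation}
W=\sigma\sqrt{\rho\,\nu(\sigma)}\quad(k=0),\qquad W=\sqrt{1+\rho\,v(\sigma)}\quad(k=-1).
\end{equation}
We single out one supercharge and label it by $\circ$. The indices $I,J,K,L$ now run over the other $\cN-1$ values. We take $\varepsilon\varepsilon^T=1$ on these values and $\varepsilon_{\circ K}=0$. The point $Z(m)$ is still given by (\ref{Z}), and so it does not contain $\psi_\circ$ or $\chi_\circ$. In (\ref{G}) we replace $U$ by
\begin{equation}\label{Uhat}
\hat U=W^2+2i\chi_\circ\psi_\circ^\mu\partial_\mu W ,
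\end{equation}
which determines $G$ and $z=Z(G)$ as before. The supercharges are (\ref{ansatz}) with $G_I=G$ and $G_\circ=W(z)$, that is,
\begin{equation}\label{Qodd}
Q_I=p\cdot\psi_I+\varepsilon_{IK}\,c\cdot\psi_K+\chi_IG,\qquad Q_\circ=p\cdot\psi_\circ+\chi_\circ W(z).
\end{equation}
The derivations $D_I$ do not act on $\psi_\circ$ or $\chi_\circ$. Hence (\ref{key}) and (\ref{Heven}) remain valid with $\hat U$ in place of $U$. In Appendix~\ref{app2} we show that the remaining brackets are
\begin{equation}\label{Hodd}
\{Q_\circ,Q_I\}=0,\qquad i\{Q_\circ,Q_\circ\}=p^2+\hat U(z)=2H .
\end{equation}
No inverse power of $W$ appears, so the model is regular at $R=0$. For $\cN=1$ we have $z=q$, and $Q_\circ$ is a three-fermion supercharge of the kind found in \cite{bogers,sequel}.

We have shown that \emph{a ghost-free $\cN$-extension with $3\cN$ fermions exists for all $k$ if $\cN$ is even, and for $k\le0$ if $\cN$ is odd.}

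\section{Restrictions from the Canonical Formulation}\label{cf}
We now consider an arbitrary $\cN$-extension, with any number of fermions.

\subsection{Closed Universe}
Let $k=1$ and let $\cN$ be odd. At a point with $\sigma=0$ we have $U=-1$. Take there a covector $p$ with $p^2=-1$, and set $T_I=e_I^\mu p_\mu$. Separating (\ref{body}) by degree in $p$ gives
\begin{equation}
\langle T_I,T_J\rangle=-\Omega\,\delta_{IJ},\qquad\langle T_I,b_J\rangle=-\langle T_J,b_I\rangle,\qquad\langle b_I,b_J\rangle=-\Omega\,\delta_{IJ}.
\end{equation}
A real antisymmetric matrix of odd order is singular. Hence there is a real unit vector $u_J$ such that $b=u_Jb_J$ is orthogonal to all the $T_I$, and $\langle b,b\rangle=-\Omega$. The vectors $T_1,\dots,T_{\cN},b$ span a negative definite subspace of dimension $\cN+1$. Therefore, \emph{the closed model has no ghost-free extension with odd $\cN$.} Together with Section~\ref{nall}, this proves the main result.

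Reversing the overall sign of $H$ does not remove the obstruction. For $\Omega<0$ the same argument applies with a spacelike $p$, at a point where $U>0$.

\subsection{Minkowski Vacuum}
For $k=0$, Minkowski space is a point with $\rho=\rho_0$ and $\sigma=p=\theta=0$. It preserves the supercharge $u_IQ_I$ if $u_Ib_I=0$ there. The standard counting of states in a massive multiplet limits the number of such supercharges, and we recall the argument in the present setting.

Suppose that three are preserved. After a rotation we may call them $Q_1,Q_2,Q_3$. They and $H$ vanish to second order at the vacuum, so their quadratic parts also satisfy the algebra (\ref{algebra}). Taking brackets with these quadratic parts defines operators $\delta_I$ and $\mathcal T$ on the linear functions of the fluctuations, with
\begin{equation}
\delta_I\delta_J+\delta_J\delta_I=-2i\,\delta_{IJ}\mathcal T .
\end{equation}
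On the bosonic fluctuations, $\mathcal T$ is generated by a positive multiple of $-p_\rho^2+p_\sigma^2/\rho_0^2+\rho_0\nu(0)\sigma^2$. It has two simple nonzero eigenvalues, which describe the oscillation of the scalaron. The even operators $\delta_1\delta_2$ and $\delta_1\delta_3$ preserve each of the corresponding complex lines and are invertible on it. They also anticommute, which is impossible in one dimension.

Thus the vacuum preserves at most two supersymmetries, and the model of Section~\ref{n2} attains this bound. For $\cN\geq3$ the goldstinos of our models cannot be avoided unless further bosons are added.

\section{Conclusions}\label{concl}
We have determined when the FLRW model of Starobinsky, or of any admissible $f(R)$, has a ghost-free locally supersymmetric extension with no extra bosons and with supercharges linear in the momenta. There is no upper bound on $\cN$, and the only restriction is that $\cN$ be even for a closed universe. The proof for even $\cN$ uses only a flat Lorentzian kinetic metric and a potential bounded below. It therefore applies to such minisuperspace models in any dimension.

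For $\cN=2$, the exact flat model is obtained within the superspace of \cite{source}, from a non-polynomial function of the curvature superfield. This is the largest $\cN$ for which the Minkowski vacuum can be fully supersymmetric. For $\cN=4$, the minimal fermionic content suffices for the flat and closed models, and the constraints can be quantized without anomaly.

The actions of Section~\ref{nall} are classical and are given in components. We have not shown that they admit an anomaly-free operator ordering, nor that $3\cN$ is the least number of fermions for large $\cN$. All the models have worldline supersymmetry, and we do not claim that they are reductions of a four-dimensional supergravity.

\appendix
\section{K\"ahler Identities}\label{app1}
Let $P_{ijl}=\partial_ig_{jl}$, which is totally symmetric, and raise its indices with $g$. Then $\partial_lg^{ij}=-P_l{}^{ij}$ and $\partial_l\ln|\det g|=P_{li}{}^i$. Integration by parts gives
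\begin{equation}
\partial_l^\dagger=-\partial_l-P_{li}{}^i+P_{li}{}^j\,\xi_r^i\iota_j^r ,
\end{equation}
where the last term comes from the derivative of the Hermitian form on the exterior algebra. In $d_2^\dagger=\partial_l^\dagger\,g^{lj}\iota_j^2$, the derivative of $g^{lj}$ cancels the trace term. The contribution with $r=2$ vanishes because $P_{ijl}$ is symmetric. What remains is
\begin{equation}
d_2^\dagger=-g^{lj}\iota_j^2\,\partial_l+P_l{}^{ij}\,\xi_1^l\,\iota_i^1\iota_j^2 .
\end{equation}
On the other hand,
\begin{equation}
[\Lambda,d_1]=[\Lambda,\xi_1^l]\,\partial_l-\xi_1^l(\partial_l\Lambda)=g^{lj}\iota_j^2\,\partial_l+P_l{}^{ij}\,\xi_1^l\,\iota_j^2\iota_i^1=-d_2^\dagger .
\end{equation}
Exchanging $r=1$ and $r=2$ reverses the sign of $\Lambda$, and gives $[\Lambda,d_2]=d_1^\dagger$.

\section{Remaining Brackets for Odd $\cN$}\label{app2}
Here $W$ and its derivatives are evaluated at $z$, and $Z'=\partial_mZ|_{m=G}$. From (\ref{DI}),
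\begin{equation}
D_\circ=-i\psi_\circ^\mu\frac{\partial}{\partial q^\mu}+p^\mu\frac{\partial}{\partial\psi_\circ^\mu}+W\frac{\partial}{\partial\chi_\circ},
\end{equation}
so $D_\circ Z^\mu=-i\psi_\circ^\mu$ at fixed $m$. We apply $D_\circ$ to $G^2+c^2=\hat U(z)$ and use $\psi_\circ^\mu\psi_\circ^\nu\partial_\mu\partial_\nu W=0$. This gives
\begin{equation}\label{B1}
\Delta'\,D_\circ G=-2iW\,\psi_\circ\cdot\partial W+2iW\,\psi_\circ\cdot\partial W-2i\chi_\circ\,p\cdot\partial W=-2i\chi_\circ\,p\cdot\partial W .
\end{equation}
Since $\chi_\circ^2=0$, it follows that
\begin{equation}
\chi_\circ D_\circ G_\circ=\chi_\circ\,\partial W\cdot(-i\psi_\circ+Z'D_\circ G)=-i\chi_\circ\,\psi_\circ\cdot\partial W .
\end{equation}
Equation~(\ref{master}) then yields $i\{Q_\circ,Q_\circ\}=p^2+W^2+2i\chi_\circ\psi_\circ\cdot\partial W$, which is the second relation in (\ref{Hodd}).

The mixed bracket is
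\begin{equation}\label{mixed}
i\{Q_\circ,Q_I\}=-\chi_ID_\circ G-\chi_\circ D_IG_\circ-\chi_\circ\chi_I\,h^{AB}\partial_AG_\circ\,\partial_BG .
\end{equation}
Modulo multiples of $\chi_\circ$ we have $\hat U=W^2$ and $\Delta'=2G-2W\,Z'\cdot\partial W$. Using (\ref{key}),
\begin{equation}\label{B2}
\chi_\circ D_IG_\circ=-\frac{i\,p\cdot\partial W}{G}\left(1+\frac{2W\,Z'\cdot\partial W}{\Delta'}\right)\chi_\circ\chi_I=-\frac{2i\,p\cdot\partial W}{\Delta'}\,\chi_\circ\chi_I .
\end{equation}
By (\ref{B1}) and (\ref{B2}), the first two terms of (\ref{mixed}) cancel.

In the last term, consider first the variables $\theta^A\neq\chi_\circ$. Modulo $\chi_\circ$ we have $G^2+c^2=G_\circ^2$, and hence $\partial_AG=(G_\circ/G)\,\partial_AG_\circ$. Their contribution is therefore proportional to $h^{AB}\partial_AG_\circ\partial_BG_\circ=0$. For $\theta^A=\chi_\circ$ we have $\partial_AG_\circ=(Z'\cdot\partial W)\,\partial_AG$, so the contribution is proportional to the square of the odd function $\partial G/\partial\chi_\circ$, which is zero. Thus $\{Q_\circ,Q_I\}=0$.

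\end{document}
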